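\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asptn}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\dpp}{\frac{\dd p}{(2\pi)^d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\1}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\llin}{\lambda_{\mathrm{lin}}}
\newcommand{\lfo}{\lambda_{\mathrm{fo}}}
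\newcommand{\lff}{\lambda_{\mathrm{FF}}}
\newcommand{\kF}{k_{\mathrm F}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_\theta}

\begin{document}
\title{A Discontinuous Fulde--Ferrell--Larkin--Ovchinnikov Transition\\ in Two- and Three-Dimensional BCS Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the spin-imbalanced BCS functional without the restriction to translation-invariant states, so that Fulde--Ferrell--Larkin--Ovchinnikov (FFLO) pairing is allowed. In the physics literature, the onset of FFLO superconductivity is held to be of first order in three dimensions and of second order in two, where the zero-temperature critical field is given as $\sqrt2$ times the Pauli limit. We prove that at weak coupling and low temperature the onset is discontinuous in both dimensions. It occurs while the normal state is linearly stable at every pair momentum, and the gap jumps by an amount bounded below uniformly in the volume. In particular, the two-dimensional critical field is strictly larger than $\sqrt2$ times the Pauli limit. The new mechanism is a resonance of four plane waves, not all of the same wavelength, which is absent from the Landau expansion in the critical modes.
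\end{abstract}

\section{Introduction}

The boundary of the superconducting phase in BCS theory is usually located by asking when the Hessian at the normal state ceases to be positive. This linear criterion is exact for the translation-invariant spin-balanced functional \cite{HHSS}, and it is the starting point for the derivation of Ginzburg--Landau theory \cite{FHSS}. It can fail when the two spin species have different chemical potentials $\mu\pm\delta$, as they do in a Zeeman field. The translation-invariant functional for this situation was analyzed by Freiji, Hainzl, and Seiringer \cite{FHS}. Recently, Lemm and Roos \cite{LR} proved that it has a first-order transition at small $\delta$ and low temperature.

Translation invariance, however, excludes the phase that is expected to border the normal state in this regime. Fulde and Ferrell \cite{FF} and Larkin and Ovchinnikov \cite{LO} observed that mismatched Fermi surfaces favor Cooper pairs with nonzero total momentum; see \cite{CN,MS} for reviews. Let $\Delta_0$ be the zero-temperature gap of the balanced system. At weak coupling and zero temperature, the uniform superconductor has lower energy than the normal state up to the Pauli limit $\delta=\Delta_0/\sqrt2$. The normal state is linearly unstable against FFLO pairing up to the larger value
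\begin{equation}\label{eq:classical}
 \delta=\Delta_0\quad(d=2),\qquad\qquad \delta\approx0.754\,\Delta_0\quad(d=3).
\end{equation}
The question answered in \cite{LR} for uniform states therefore returns for the full theory: does superconductivity set in continuously at the linear instability, or discontinuously before it?

For $d=3$, Landau expansions and numerical solutions of the quasiclassical equations predict a first-order transition \cite{BR,MHNN,MC3}. For $d=2$, the case relevant to layered superconductors in a parallel field, the accepted answer is the opposite. The transition is taken to be of second order, and \eqref{eq:classical} is taken to be the critical field \cite{Bul,BuRa,Shi94}. Shimahara \cite{Shi98} and Mora and Combescot \cite{CM2,MC2} examined superpositions of the critical plane waves. The latter authors found an infinite cascade of crystal structures as $T\to0$, each with a positive fourth-order coefficient, and concluded that the transition remains of second order. A continuous mean-field transition is also the point of departure for the theory of the two-dimensional FFLO quantum critical point \cite{PMPP}. We are not aware of a rigorous result on the order of the FFLO transition in either dimension.

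\subsection*{Main result and its significance}

We confirm the three-dimensional prediction at low temperature and disprove the two-dimensional one. Let $\llin$ be the coupling at which the normal state becomes linearly unstable at some pair momentum. Let $\lff$ be the coupling above which a state with a single pair momentum, of any amplitude, has lower free energy than the normal state. Let $\lfo$ be the coupling above which some periodic state does. Theorem~\ref{thm:main} shows that, for $d=2,3$ and for $\delta$ and $T/\delta$ small,
\[
 0<\lfo<\lff\leq\llin ,
\]
with $1/\lfo-1/\lff$ bounded below uniformly in $\delta$ and $T$. This has three consequences.
\begin{itemize}
\item The onset of superconductivity is discontinuous. In every large period cell there is coexistence, metastability of the normal state, and a kink in the free energy. The lower bound on the jump of the gap does not depend on the cell.
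\item The state that appears contains more than one pair momentum. It preempts the FFLO instability, and also the transition of \cite{LR}, whose threshold is at least $\lff$.
\item The critical field exceeds \eqref{eq:classical} by a factor that stays above $1$ in the weak-coupling limit (Theorem~\ref{thm:field}).
\end{itemize}

Our two-dimensional result is compatible with the calculations in \cite{CM2,MC2}, which concern wave vectors on the critical circle. We use four wave vectors just outside this circle. They are the corners of a thin rectangle, exactly one side of which cuts the circle. If the short side has length of order $\sigma$, leaving the circle costs $O(\sigma)$ in the quadratic term, while the four waves produce a quartic coefficient of order $-\sigma^{-3/2}$. The effect is present in mean-field theory, unlike the fluctuation-induced first-order transition proposed for $2\kF$ density waves in \cite{AIM}.

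\section{Setup and main results}\label{sec:setup}

\subsection{The model}
Let $d\in\{2,3\}$, $T>0$, $\mu=\kF^2>0$ and $\mu_\pm=\mu\pm\delta$ with $\delta\in\R$. As in \cite{FHSS}, we work with periodic states and energies per unit volume. An operator on $L^2(\R^d)$ or $L^2(\R^d)\oplus L^2(\R^d)$ is \emph{$L$-periodic} if it commutes with translations by $L\Z^d$. We write $\Tr$ for the trace per unit volume, $\langle \alpha,\alpha'\rangle=\Tr \alpha^*\alpha'$, $\|\cdot\|_2$ for the associated norm, and $\|\cdot\|_\infty$ for the operator norm. The set $\cD_L$ of states consists of the $L$-periodic operators
\[
 \Gamma=\begin{pmatrix}\gamma_+&\alpha\\ \alpha^*&1-\gamma_-\end{pmatrix},\qquad 0\leq\Gamma\leq1,\qquad \Tr(1+p^2)\gamma_\pm<\infty,
\]
where $p=-i\nabla$. The BCS functional is
\begin{equation}\label{eq:BCS}
 \boxed{\mathfrak F(\Gamma)=\sum_\pm\Tr(p^2-\mu_\pm)\gamma_\pm+T\Tr\bigl[\Gamma\ln\Gamma+(1-\Gamma)\ln(1-\Gamma)\bigr]-\lambda\langle\alpha,V\alpha\rangle}
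\end{equation}
Here $V\geq0$ acts on kernels $\alpha(x,y)$ as multiplication by $V(x-y)$. On translation-invariant states, \eqref{eq:BCS} is twice the functional of \cite{LR} with coupling $\lambda/2$.

An $L$-periodic kernel with finite $\|\cdot\|_2$-norm decomposes according to the pair momentum $q$,
\begin{equation}\label{eq:modes}
 \alpha(x,y)=\sum_{q\in(2\pi/L)\Z^d}e^{iq\cdot(x+y)/2}\alpha_q(x-y),\qquad \|\alpha\|_2^2=\sum_q\|\alpha_q\|^2_{L^2(\R^d)}.
\end{equation}
With the convention $\widehat f(p)=\int e^{-ip\cdot x}f(x)\,\dd x$, the $q$th mode maps the plane wave of momentum $p-q/2$ to $\widehat{\alpha_q}(p)$ times the plane wave of momentum $p+q/2$.

\subsection{The normal state and its Hessian}
The normal state is $\Gamma_0=f_T(H_0)$, where $f_T(E)=(1+e^{E/T})^{-1}$ and
\[
 H_0=\operatorname{diag}(\xi_0-\delta,\,-\xi_0-\delta),\qquad \xi_q(p)=p^2+q^2/4-\mu,\qquad \delta_q(p)=\delta-p\cdot q .
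\]
Throughout, $X$ is a random variable with $\mathbb P(X>x)=(1+e^x)^{-1}$. Put
\begin{equation}\label{eq:M}
 M_T(E,w)=\frac{f_T(-E-w)-f_T(E-w)}{2E}=\frac{\mathbb P(|w+TX|<|E|)}{2|E|}.
\end{equation}
The Hessian of $\mathfrak F$ at $\Gamma_0$ with respect to $\alpha_q$ is $M_T(\xi_q,\delta_q)^{-1}-\lambda V$. By the Birman--Schwinger principle, it is nonnegative for all $q$ exactly when $\lambda\leq\llin$, where
\begin{equation}\label{eq:llin}
 \frac1{\llin}=\sup_{q\in\R^d}\ \sup_{\|u\|_{L^2}=1}\int g_u\,M_T(\xi_q,\delta_q)\dpp,\qquad g_u:=\bigl|\widehat{V^{1/2}u}\bigr|^2 .
\end{equation}

\subsection{The nonlinear thresholds}
Let $\cE_\lambda(\Gamma)=\mathfrak F(\Gamma)-\mathfrak F(\Gamma_0)$ and $e_L(\lambda)=\inf_{\cD_L}\cE_\lambda\leq0$. We define
\[
 \lfo^L=\sup\{\lambda\geq0: e_L(\lambda)=0\},\qquad \lfo=\inf_{L>0}\lfo^L .
\]
We call $\Gamma$ a \emph{Fulde--Ferrell state} if the sum \eqref{eq:modes} has at most one nonzero term. This includes all translation-invariant states. We let $\lff$ be the largest $\lambda$ for which $\cE_\lambda\geq0$ on the Fulde--Ferrell states of all periods. All thresholds depend on $T$ and $\delta$.

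\subsection{Assumption on the interaction potential}
We write $\av{\,\cdot\,}$ for the normalized average over $\theta\in\mathbb S^{d-1}$.

\begin{asptn}\label{as:V}
The potential $V\not\equiv0$ is nonnegative, radial, bounded and compactly supported. The largest eigenvalue $\nu$ of the compact quadratic form $u\mapsto\av{g_u(\kF\theta)}$ on $L^2(\R^d)$ is simple.
\end{asptn}

The eigenvalue condition is the one in \cite{LR}. By the Perron--Frobenius theorem it holds if $\widehat V\geq0$ on $\{|p|\leq2\kF\}$, and thus for every such $V$ of sufficiently short range. The normalized eigenfunction $u_0$ spans a one-dimensional representation of $O(d)$, so it is radial. We choose its phase such that $\widehat{V^{1/2}u_0}=\sqrt\nu$ on the Fermi sphere. We also set
\[
 N(\xi)=\frac{|\mathbb S^{d-1}|}{2(2\pi)^d}(\mu+\xi)^{(d-2)/2}\quad(\xi>-\mu),\qquad N_0=N(0),\qquad A=N_0\nu .
\]
Thus $N$ is the density of states of $\xi_0$.

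\subsection{Main results}

\begin{thm}[Discontinuous FFLO transition]\label{thm:main}
Let $d\in\{2,3\}$. There are $\eta,\tau,\ell_0>0$, depending only on $d$, such that the following holds. For $\mu>0$ and $V$ as in Assumption~\ref{as:V} there are $\delta_0,c>0$ such that, whenever
\[
 0<\delta<\delta_0,\qquad 0<T\leq\tau\delta,\qquad L\geq\ell_0\kF/\delta,
\]
one has $0<\lfo\leq\lfo^L<\lff\leq\llin<\infty$ and
\begin{equation}\label{eq:window}
 \frac1{\lfo^L}\geq\frac1{\lff}+A\eta,\qquad\qquad e_L(\lff)\leq-c\delta^2 .
\end{equation}
A minimizer in $\cD_L$ exists for every $\lambda\geq0$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\lambda<\lfo^L$, the only minimizer is $\Gamma_0$.
\item At $\lambda=\lfo^L$, both $\Gamma_0$ and a state $\Gamma_*$ with $\langle\alpha_*,V\alpha_*\rangle>0$ are minimizers. The concave function $e_L$ has left derivative $0$ and right derivative at most $-\langle\alpha_*,V\alpha_*\rangle$ at this point.
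\item Neither $\Gamma_*$ nor any minimizer for $\lfo^L<\lambda\leq\lff$ is a Fulde--Ferrell state.
\item For $0<\lambda<\llin$, every state $\Gamma\neq\Gamma_0$, of any period, with $\cE_\lambda(\Gamma)\leq0$ has a gap operator $\lambda V\alpha$ satisfying
\begin{equation}\label{eq:jump}
 \|\lambda V\alpha\|_\infty\geq cT\Bigl(\frac1\lambda-\frac1{\llin}\Bigr).
\end{equation}
Hence $\Gamma_0$ is a strict local minimizer, and at $\lfo^L$ the gap jumps by at least $cA\eta T$, whatever the value of $L$.
\end{enumerate}
\end{thm}

To compare with \eqref{eq:classical}, we fix $\lambda$ and vary $\delta$. Let $T_c(\lambda)$ be the critical temperature of the translation-invariant model at $\delta=0$. Set $\Delta_0=\pi e^{-\gamma}T_c$, with $\gamma$ Euler's constant; this is the weak-coupling value of the zero-temperature gap \cite{HS,HLR}. Define
\[
 \delta_{\rm lin}=\sup\{\delta\in[T,\delta_0):\lambda>\llin(T,\delta)\},\qquad
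 \delta_{c}=\sup\{\delta\in[T,\delta_0):\lambda>\lfo(T,\delta)\}.
\]
Let $r_0\approx1.1997$ be the positive solution of $r_0\tanh r_0=1$, and put $\kappa_2=1$ and $\kappa_3=\frac12(r_0^2-1)^{-1/2}\approx0.754$.

\begin{thm}[The critical field]\label{thm:field}
In the setting of Theorem~\ref{thm:main}, let $\lambda\to0$ and $T/\Delta_0\to0$. Then $\delta_{\rm lin}/\Delta_0\to\kappa_d$, whereas
\[
 e^{\eta}\kappa_d\leq\liminf\frac{\delta_c}{\Delta_0}\leq\limsup\frac{\delta_c}{\Delta_0}\leq e\,\kappa_d .
\]
\end{thm}

\begin{rem}
We do not determine the crystal structure of the minimizers. Our constant $\eta$ is small, and we have not evaluated it. The bounds \eqref{eq:window} and \eqref{eq:jump} are uniform in $L$, but we do not prove that the size of the kink in (ii) stays positive as $L\to\infty$.
\end{rem}

\subsection{Proof strategy}

\paragraph*{Step 1: a trial state below $\llin$ forces a jump}
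We pass to a dual functional of the gap operator. Its deviation from the quadratic approximation is controlled by the operator norm of the gap, uniformly in the period. This gives \eqref{eq:jump} and reduces Theorem~\ref{thm:main} to \eqref{eq:window}.

\paragraph*{Step 2: a single plane wave does not beat the linear threshold}
As $\delta\to0$, both $\llin$ and $\lff$ are determined by the minimum over $k\in\R^d$ of
\begin{equation}\label{eq:chi}
 \chi_{t,h}(k)=\Ex\av{\ln|h+tX-\theta\cdot k|},
\end{equation}
where $t$, $h$ and $k$ are the rescaled temperature, imbalance and pair momentum.

\paragraph*{Step 3: the weak-coupling limit down to $T=0$}
For slowly modulated gaps the dual functional has a universal limit $\cF_{t,h}$. It has a convergent Landau series for $t>0$, and it satisfies $\cF_{t,h}=\Ex\,\cF_{0,h+tX}$.

\paragraph*{Step 4: several plane waves do beat the linear threshold}
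We need a gain at $t=0$, but the Landau series is a priori convergent only for amplitudes of order $t$. In $d=2$, the four-wave resonance is strong enough to give a gain at such amplitudes, and the averaging identity transfers it to $t=0$. In $d=3$, we use two waves and show that the radius of convergence is uniform in $t$.

\subsection{Organization of the paper}
Sections~\ref{sec:dual}--\ref{sec:trial} carry out these four steps in order, and Section~\ref{sec:end} completes the proofs of the theorems. Constants $C,c$ may depend on $d$, $\mu$ and $V$; further dependences are indicated.

\section{The dual functional and nonlinear coercivity}\label{sec:dual}

We recall two standard facts. First, $\cE_0(\Gamma)=T\mathcal H(\Gamma,\Gamma_0)$, where
\[
 \mathcal H(\Gamma,\Gamma')=\Tr\bigl[\Gamma(\ln\Gamma-\ln\Gamma')+(1-\Gamma)(\ln(1-\Gamma)-\ln(1-\Gamma'))\bigr]
\]
is the relative entropy. It is nonnegative, lower semicontinuous, and zero only for $\Gamma=\Gamma'$. By the relative entropy inequality of \cite{FHSS},
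\begin{equation}\label{eq:entropy}
 \cE_0(\Gamma)\geq\Tr\frac{H_0}{\tanh(H_0/2T)}(\Gamma-\Gamma_0)^2 .
\end{equation}
Second, for every $\beta>0$,
\begin{equation}\label{eq:apriori}
 \cE_0(\Gamma)\geq\sum_\pm\Tr\bigl(\tfrac12p^2+\beta\bigr)\gamma_\pm-C_{\beta,T,\delta},\qquad \alpha\alpha^*\leq\gamma_+,\qquad\alpha^*\alpha\leq\gamma_- .
\end{equation}
The first bound holds because the ideal gas with dispersions $p^2/2-\mu_\pm-\beta$ has finite free energy, and the others follow from $\Gamma^2\leq\Gamma$.

For a bounded $L$-periodic operator $\Delta$ with $\|\Delta\|_2<\infty$, define
\begin{equation}\label{eq:Omega}
 \Omega(\Delta)=\Omega_{T,\delta}(\Delta)=\inf_{\Gamma\in\cD_L}\bigl\{\cE_0(\Gamma)-2\re\langle\Delta,\alpha\rangle\bigr\}
\end{equation}
and
\[
 W=-\begin{pmatrix}0&\Delta\\ \Delta^*&0\end{pmatrix},\qquad H_\Delta=H_0+W,\qquad\Gamma_\Delta=f_T(H_\Delta).
\]
We mostly take $\Delta=V^{1/2}\varphi$ with $\|\varphi\|_2<\infty$. Such a kernel has finite range, so a decomposition of $\R^d$ into unit cubes $\square$ gives
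\begin{equation}\label{eq:local}
 \|\Delta\|_\infty\leq C\sup_\square\|\Delta\|_{L^2(\square\times\R^d)}\leq C_L\|\varphi\|_2 .
\end{equation}
The dual functional is $\cR_\lambda(\varphi)=\lambda^{-1}\|\varphi\|_2^2+\Omega(V^{1/2}\varphi)$.

\begin{lemma}[Duality]\label{lem:dual}
The map $\Omega$ is continuous in $\|\cdot\|_2$, and $\Gamma_\Delta$ is a minimizer in \eqref{eq:Omega}. For $\lambda>0$ and all $\Gamma$ and $\varphi$,
\begin{equation}\label{eq:dual}
 \cE_\lambda(\Gamma)\geq\cR_\lambda(\lambda V^{1/2}\alpha),\qquad\cE_\lambda(\Gamma_{V^{1/2}\varphi})\leq\cR_\lambda(\varphi).
\end{equation}
If $\|\Delta\|_\infty\leq1$, there is a locally Lipschitz function $\delta\mapsto\Omega_{0,\delta}(\Delta)$ on $\R$ with
\begin{equation}\label{eq:average}
 \Omega_{T,\delta}(\Delta)=\Ex\,\Omega_{0,\delta+TX}(\Delta),\qquad|\partial_\delta\Omega_{0,\delta}(\Delta)|\leq C\|\Delta\|_\infty(1+|\delta|).
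\end{equation}
\end{lemma}

Writing a thermal quantity as an average over chemical potentials is a familiar device for the electron gas \cite{Mal}. It appears for the Landau coefficients in \cite{CM2}.

\begin{proof}
By \eqref{eq:apriori}, for $\|\Delta\|_2$ bounded the infimum may be restricted to a bounded set of $\alpha$. Hence $\Omega$ is locally Lipschitz.

Let $P=\1(|p|\leq\Lambda)$ and $\Delta^\Lambda=P\Delta P$. The operator $H_{\Delta^\Lambda}$ commutes with $P$ and differs from $H_0$ only on the range of $P$, whose Floquet fibers are finite-dimensional. With $\Phi_T(E)=-T\ln(1+e^{-E/T})$, the Gibbs variational principle reads
\[
 \cE_0(\Gamma)-2\re\langle\Delta^\Lambda,\alpha\rangle=T\mathcal H(\Gamma,\Gamma_{\Delta^\Lambda})+\Tr P\bigl[\Phi_T(H_{\Delta^\Lambda})-\Phi_T(H_0)\bigr].
\]
So $\Gamma_{\Delta^\Lambda}$ is the minimizer for $\Delta^\Lambda$, and the last term is $\Omega(\Delta^\Lambda)$. Since $f_T$ is Lipschitz, $\|\Gamma_\Delta-\Gamma_{\Delta'}\|_2\leq\|\Delta-\Delta'\|_2/T$. Letting $\Lambda\to\infty$ and using lower semicontinuity and \eqref{eq:apriori}, we see that $\Gamma_\Delta$ lies in $\cD_L$ and is a minimizer. Both inequalities in \eqref{eq:dual} now follow from
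\[
 -\lambda\langle\alpha,V\alpha\rangle\leq\lambda^{-1}\|\varphi\|_2^2-2\re\langle V^{1/2}\varphi,\alpha\rangle,
\]
which is an equality for $\varphi=\lambda V^{1/2}\alpha$.

Finally, $\Phi_T(E)=\Ex\,\Phi_0(E-TX)$ with $\Phi_0(E)=\min\{E,0\}$. The identity in \eqref{eq:average} therefore holds for $\Delta^\Lambda$, with $\Omega_{0,\delta}(\Delta^\Lambda)=\Tr P[\Phi_0(H_{\Delta^\Lambda})-\Phi_0(H_0)]$. The $\delta$-derivative of this function is the difference between the numbers of negative eigenvalues per unit volume of the two operators on the range of $P$. By the min--max principle, its modulus is at most $\Tr\1(|H_0|\leq\|\Delta\|_\infty)\leq C\|\Delta\|_\infty(1+|\delta|)$. Since $\Omega_{T,\delta}(\Delta^\Lambda)\to\Omega_{T,\delta}(\Delta)$ for $T>0$, the Arzel\`a--Ascoli theorem provides a limit function satisfying \eqref{eq:average}.
\end{proof}

Sums over $\omega$ run over the Matsubara frequencies $\pi T(2\Z+1)$. Let $G_\pm=(\pm\xi_0-\delta-i\omega)^{-1}$, and let
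\[
 Q(\varphi)=\sum_q\int g_{\varphi_q}\,M_T(\xi_q,\delta_q)\dpp\leq\llin^{-1}\|\varphi\|_2^2 .
\]

\begin{lemma}[Analyticity in the amplitude]\label{lem:analytic}
Let $0<T\leq1$, $|\delta|\leq1$ and $\Delta=V^{1/2}\varphi$. The function $\R\ni a\mapsto\Omega(a\Delta)$ extends holomorphically to the strip $|\im a|\,\|\Delta\|_\infty<\pi T/2$. There,
\begin{equation}\label{eq:remainder}
 \bigl|\Omega(a\Delta)+a^2Q(\varphi)\bigr|\leq C|a|^3\,T^{-1}\|\Delta\|_\infty\|\varphi\|_2^2,
\end{equation}
with $C$ independent of $L$. The Taylor series at $a=0$ is
\begin{equation}\label{eq:series}
 \Omega(a\Delta)=-a^2Q(\varphi)+\sum_{n\geq2}\frac{a^{2n}}n\,T\sum_\omega\Tr(G_+\Delta G_-\Delta^*)^n .
\end{equation}
\end{lemma}

\begin{proof}
The minimizer $\Gamma_{a\Delta}$ is continuous in $a$, so $\partial_a\Omega(a\Delta)=\Tr W(\Gamma_{a\Delta}-\Gamma_0)$. Let $\mathcal G_a=(H_0+aW-i\omega)^{-1}$. The partial fraction expansion of $\tanh$ gives $\Gamma_{a\Delta}-\Gamma_0=-T\sum_\omega(\mathcal G_a-\mathcal G_0)$, with convergence in $\|\cdot\|_2$. By the resolvent identity,
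\begin{equation}\label{eq:derivative}
 \partial_a\Omega(a\Delta)=aT\sum_\omega\Tr(W\mathcal G_0)^2-a^2T\sum_\omega\Tr\bigl[W\mathcal G_0\,W\mathcal G_a\,W\mathcal G_0\bigr].
\end{equation}
We have $\pm\xi_0(p\pm q/2)-\delta=\pm\xi_q(p)-\delta_q(p)$ and
\begin{equation}\label{eq:Msum}
 T\sum_\omega\frac1{(E-w-i\omega)(-E-w-i\omega)}=-M_T(E,w).
\end{equation}
Hence the first term in \eqref{eq:derivative} is $-2aQ(\varphi)$. In the strip, $\mathcal G_a$ is holomorphic and $\|\mathcal G_a\|_\infty\leq2/|\omega|$. Since $g_{\varphi_q}\leq\|V\|_{L^1}\|\varphi_q\|_{L^2}^2$,
\[
 \|W\mathcal G_0\|_2^2\leq C\|\varphi\|_2^2\sum_\pm\int|G_\pm(p)|^2\,\dd p\leq C\|\varphi\|_2^2\bigl(|\omega|^{-1}+|\omega|^{-1/2}\bigr).
\]
The second term in \eqref{eq:derivative} is thus holomorphic and bounded by $C|a|^2T^{-1}\|\Delta\|_\infty\|\varphi\|_2^2$. Integration from $a=0$ gives \eqref{eq:remainder}. Expanding $\mathcal G_a$ in a Neumann series gives \eqref{eq:series}, because odd powers of $W\mathcal G_0$ are off-diagonal.
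\end{proof}

\begin{prop}[From a trial state to a discontinuous transition]\label{prop:abstract}
Let $0<T\leq1$ and $|\delta|\leq1$. Then $\lfo>0$, minimizers in $\cD_L$ exist, and statement \textup{(iv)} of Theorem~\ref{thm:main} holds. If $\lfo^L<\lff\leq\llin$, then \textup{(i)--(iii)} hold as well.
\end{prop}

\begin{proof}
By \eqref{eq:entropy}, $\cE_0(\Gamma)\geq4T\|\alpha\|_2^2$, so $\lfo\geq4T/\|V\|_{L^\infty}$. For a state $\Gamma$, put $\varphi=\lambda V^{1/2}\alpha$. By \eqref{eq:dual} and \eqref{eq:remainder},
\[
 \cE_\lambda(\Gamma)\geq\bigl(\lambda^{-1}-\llin^{-1}-CT^{-1}\|\lambda V\alpha\|_\infty\bigr)\|\varphi\|_2^2 .
\]
If $\Gamma\neq\Gamma_0$ and $\cE_\lambda(\Gamma)\leq0$, then $\varphi\neq0$, because $\cE_0(\Gamma)>0$. This proves \eqref{eq:jump}.

Next let $\lambda_n\to\lambda>0$ and $\Gamma_n\in\cD_L$ with $\cE_{\lambda_n}(\Gamma_n)\leq0$. By \eqref{eq:apriori}, the kernels $\alpha_n$ are bounded in $H^1_{\rm loc}(\R^{2d})$. By Rellich's theorem, $\varphi_n=\lambda_nV^{1/2}\alpha_n$ converges in $\|\cdot\|_2$ to some $\varphi$ along a subsequence. Along it, Lemma~\ref{lem:dual} gives
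\[
 \cE_\lambda(\Gamma_{V^{1/2}\varphi})\leq\cR_\lambda(\varphi)=\lim\cR_{\lambda_n}(\varphi_n)\leq\liminf\cE_{\lambda_n}(\Gamma_n).
\]
For a minimizing sequence at $\lambda_n=\lambda$, this proves existence.

Now take $\lambda_n\downarrow\lfo^L<\llin$ and $\cE_{\lambda_n}(\Gamma_n)<0$. By \eqref{eq:jump} and \eqref{eq:local}, $V^{1/2}\varphi\neq0$. So $\Gamma_*=\Gamma_{V^{1/2}\varphi}\neq\Gamma_0$ is a minimizer at $\lfo^L$, and $\lfo^L\langle\alpha_*,V\alpha_*\rangle=\cE_0(\Gamma_*)>0$. We obtain
\[
 e_L(\lambda)\leq\cE_\lambda(\Gamma_*)=-(\lambda-\lfo^L)\langle\alpha_*,V\alpha_*\rangle .
\]
Since $e_L$ is an infimum of affine functions, (ii) follows. The same inequality and the definition of $\lff$ give (iii). For $\lambda<\lfo^L$, the functional $\cE_\lambda$ is a convex combination of $\cE_0$, with positive weight, and $\cE_{\lfo^L}\geq0$. This gives (i).
\end{proof}

\section{The linear and Fulde--Ferrell thresholds: Birman--Schwinger analysis}\label{sec:BS}

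Let $\varphi(x,y)=a\,e^{iq\cdot(x+y)/2}u(x-y)$ with $a\geq0$ and $\|u\|_{L^2}=1$. Then $H_{V^{1/2}\varphi}$ is a direct integral of $2\times2$ matrices with eigenvalues $-\delta_q\pm E$, where $E=(\xi_q^2+a^2g_u)^{1/2}$. Diagonalizing them gives $\partial_a\Omega=-2a\int g_uM_T(E,\delta_q)\dpp$. Hence $\Omega(V^{1/2}\varphi)=-a^2b(u,q,a)$, where
\[
 b(u,q,a)=\int g_u\int_0^1M_T\Bigl(\sqrt{\xi_q^2+va^2g_u},\ \delta_q\Bigr)\dd v\dpp .
\]
A rotation brings $q$ onto a coordinate axis, and then $\varphi$ is periodic. By \eqref{eq:dual} and continuity at $a=0$,
\begin{equation}\label{eq:sup}
 \lff^{-1}=\sup_{u,q,a}b(u,q,a)\ \geq\ \sup_{u,q}b(u,q,0)=\llin^{-1}>0.
\end{equation}

The asymptotics of $b$ involve the function
\begin{equation}\label{eq:U}
 U(w,m)=\frac1{2\pi}\int_0^{2\pi}\ln|w-m\cos\phi|\,\dd\phi=
 \begin{cases}\ln(m/2),&|w|\leq m,\\[2pt] \ln\frac12\bigl(|w|+\sqrt{w^2-m^2}\bigr),&|w|>m.\end{cases}
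\end{equation}
It satisfies $U(w,m)=\ln\max\{|w|,m\}+O(1)$. Multiplying either argument by $1+O(\varepsilon)$ changes $U$ by $O(\sqrt\varepsilon)$. The next lemma is a version of the Fermi-shell decomposition of \cite{FHNS,HS} that is uniform in the pair momentum and the amplitude.

\begin{lemma}[Fermi-shell asymptotics]\label{lem:shell}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all parameters, $b(u,q,a)\leq C+C\min\{|q|^{-2/3},a^{-1/2}\}$.
\item Let $T=st>0$ and $\delta=sh$, with $s>0$ and with $t+|h|$ bounded above and away from zero. Put $k_q=(\mu-q^2/4)^{1/2}$, $k=k_qq/s$ and $g(\theta)=g_u(k_q\theta)$. There is a bounded continuous function $R$ on the unit sphere of $L^2(\R^d)$ such that, as $\varepsilon:=s+|q|+a\to0$,
\begin{align}
 b(u,q,a)&=N_0\av{g\Bigl[\ln\frac1s-\int_0^1\Ex\,U\Bigl(h+tX-\theta\cdot k,\ \frac as\sqrt{vg}\Bigr)\dd v\Bigr]}+R(u)+o(1)\label{eq:fine}\\
 &=N_0\av{g_u(\kF\theta)}\ln\frac1\varepsilon+O(1),\label{eq:rough}
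\end{align}
uniformly in $u$, $t$ and $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniformly in $u$, the function $g_u$ is bounded and integrable, and $\sqrt{g_u}$ is Lipschitz. The map $u\mapsto g_u$ is continuous into $C_b^1\cap L^1$. Write $E=(\xi_q^2+va^2g_u)^{1/2}$.

\emph{Step 1: proof of} (a). By \eqref{eq:M}, $M_T(E,\delta_q)\leq\Ex\,(2\max\{E,|\delta_q+TX|\})^{-1}$. The region $|\xi_q|>1$ contributes at most $C$. In the remaining region $p$ is bounded. There we bound the maximum below by $|\xi_q|^{1/3}|\delta_q+TX|^{2/3}$. Integrating over the components of $p$ orthogonal to $q$, on which $\delta_q$ does not depend, gives a bounded factor. The last integration gives $C|q|^{-2/3}$. Using $E\geq|\xi_q|^{1/2}(va^2g_u)^{1/4}$ instead gives $Ca^{-1/2}$.

\emph{Step 2: the regular part.} In the shell $|\xi_q|\leq\mu/2$ use the coordinates $p=(k_q^2+\xi)^{1/2}\theta$. The weight becomes $n(\xi,\theta)=N(\xi-q^2/4)g_u(p)$, and $|n(\xi,\theta)-n(0,\theta)|\leq C|\xi|$. The multiplier $M_T(E,\delta_q)$ is at most $1/(2|\xi_q|)$. As $\varepsilon\to0$ it tends to $1/(2|\xi_0|)$ off the Fermi sphere, locally uniformly and uniformly in $u$. Therefore the contribution of $n(\xi,\theta)-n(0,\theta)$ and that of the exterior of the shell converge, uniformly in $u$, to bounded continuous functions of $u$.

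\emph{Step 3: the singular part.} It remains to evaluate
\[
 N(-q^2/4)\av{g\int_0^1\Ex\int_{-\mu/2}^{\mu/2}\frac{\1(|\delta_q+TX|<E)}{2E}\,\dd\xi\,\dd v}.
\]
Put $w=\delta+TX-k_q\theta\cdot q$, $m=a\sqrt{vg}$ and $E_0=(\xi^2+m^2)^{1/2}$. Then
\[
 |\delta_q+TX-w|+|E-E_0|\leq C\varepsilon|\xi|\leq C\varepsilon E_0 .
\]
So the innermost integrand lies between the two functions $(1\mp C\varepsilon)\1((1\pm C\varepsilon)|w|<E_0)/(2E_0)$. For $|w|\leq\mu/2$,
\begin{equation}\label{eq:radial}
 \int_{-\mu/2}^{\mu/2}\frac{\1(|w|<E_0)}{2E_0}\,\dd\xi=\ln\frac\mu2-U(w,m)+O(m^2).
\end{equation}
The event $|w|>\mu/4$ contributes $o(1)$ to the expectation of either side, since $X$ has exponential tails.

Next, $\Ex\av{|\ln(|w|/(s+|q|))|}\leq C$. Indeed, $\av{|\ln|y-\theta\cdot z||}$ is bounded on the set $|y|+|z|=1$, and $\Ex|\ln|h+tX||$ is bounded. Since also $g\int_0^1|\ln(vg)|\,\dd v\leq C$, we conclude that
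\begin{equation}\label{eq:log}
 \av{g\int_0^1\Ex\,|U(w,m)-\ln\varepsilon|\,\dd v}\leq C .
\end{equation}
Hence the factors $1\pm C\varepsilon$, and the replacement of $N(-q^2/4)$ by $N_0$, cause an error $O(\sqrt\varepsilon)$. As $U(w,m)=\ln s+U(w/s,m/s)$, we obtain \eqref{eq:fine}, with the term containing $\ln(\mu/2)$ included in $R$. Formula \eqref{eq:rough} follows from \eqref{eq:log} and $g=g_u(\kF\theta)+O(\varepsilon^2)$.
\end{proof}

Set $B=R(u_0)/A$. The function $\chi_{t,1}(k)$ of \eqref{eq:chi} is jointly continuous, and it equals $\ln(1+|k|)+O(1)$ for $0\leq t\leq1$. So $\mathfrak m(t)=\min_k\chi_{t,1}(k)$ is continuous on $[0,1]$.

We need its value at $t=0$. For $d=2$ we have $\chi_{0,h}(k)=U(h,|k|)$, so $\mathfrak m(0)=-\ln2$. For $d=3$ and $r=|k|$,
\[
 \chi_{0,1}=\frac1{2r}\int_0^r\ln|1-y^2|\,\dd y,\qquad r^2\partial_r\chi_{0,1}=r-\frac12\ln\Bigl|\frac{r+1}{r-1}\Bigr| .
\]
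The minimum is at $r=r_0>1$ and equals $\frac12\ln(r_0^2-1)$. In both dimensions, $\mathfrak m(0)=-\ln(2\kappa_d)$.

\begin{prop}[Asymptotics of the thresholds]\label{prop:thresholds}
As $\delta\downarrow0$, uniformly in $t=T/\delta\in(0,1]$, both $\llin^{-1}$ and $\lff^{-1}$ are equal to
\begin{equation}\label{eq:thresholds}
 A\bigl(\ln(1/\delta)+B-\mathfrak m(t)\bigr)+o(1).
\end{equation}
Moreover,
\begin{equation}\label{eq:upper}
 \lfo^{-1}\leq A\bigl(\ln(1/\delta)+B-\mathfrak m(0)+1\bigr)+o(1).
\end{equation}
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:shell} with $s=\delta$ and $h=1$. Choosing $u=u_0$, $a=0$ and $k$ a minimizer of $\chi_{t,1}$ shows that $\llin^{-1}$ is at least \eqref{eq:thresholds}.

For the converse, take any sequence $\delta\to0$, and $(u,q,a)$ attaining the first supremum in \eqref{eq:sup} up to $o(1)$. Since $b\to\infty$, part (a) forces $q,a\to0$. By \eqref{eq:rough},
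\[
 \av{g_u(\kF\theta)}\ln\frac1{\delta+|q|+a}\geq\nu\ln\frac1\delta-C .
\]
The prefactor is at most $\nu$. Hence it tends to $\nu$, and $|q|+a=O(\delta)$. As $\nu$ is simple, $u\to u_0$ up to phases, so $g\to\nu$ uniformly and $R(u)\to AB$. Using $\av{g}\leq\nu+O(\delta^2)$ in the leading term of \eqref{eq:fine}, we find, with $\tilde a=a\sqrt\nu/\delta$,
\[
 b(u,q,a)\leq A\Bigl(\ln\frac1\delta+B-\av{\int_0^1\Ex\,U(1+tX-\theta\cdot k,\tilde a\sqrt v)\,\dd v}\Bigr)+o(1).
\]
For $v$ and $\phi$ uniformly distributed, $\sqrt v\cos\phi$ has the semicircle law on $[-1,1]$. For every $\theta$, so does $\theta\cdot Z$, where $Z$ consists of the first $d$ coordinates of a uniform point of $\mathbb S^3$. By \eqref{eq:U}, the last average therefore equals $\Ex\,\chi_{t,1}(k+\tilde aZ)\geq\mathfrak m(t)$. This proves \eqref{eq:thresholds}.

Finally, \eqref{eq:entropy} implies
\[
 \cE_0(\Gamma)\geq\Tr|H_0|(\Gamma-\Gamma_0)^2\geq\sum_q\int2\max\{|\xi_q|,|\delta_q|\}\,|\widehat{\alpha_q}|^2\dpp .
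\]
Thus $\lfo^{-1}$ is bounded by the right side of \eqref{eq:llin} with $M_T$ replaced by $(2\max\{|\xi_q|,|\delta_q|\})^{-1}$. The proof of Lemma~\ref{lem:shell} applies to this multiplier, with $T=a=0$. The only change is that \eqref{eq:radial} becomes
\[
 \int_{-\mu/2}^{\mu/2}\frac{\dd\xi}{2\max\{|\xi|,|w|\}}=\ln\frac\mu2-\ln|w|+1 .
\]
The same maximization then gives \eqref{eq:upper}.
\end{proof}

\section{The weak-coupling limit for modulated gaps}\label{sec:limit}

Let $\psi(x)=\sum_k\psi_ke^{ik\cdot x}$ be a trigonometric polynomial that is $\ell\Z^d$-periodic for some $\ell>0$, and write $\|\psi\|^2=\sum_k|\psi_k|^2$. For $s>0$ define
\begin{equation}\label{eq:trial}
 \varphi_s(x,y)=\frac s{\sqrt\nu}\,\psi\Bigl(\frac{s(x+y)}{2\kF}\Bigr)u_0(x-y),\qquad\Delta_s=V^{1/2}\varphi_s .
\end{equation}
These kernels have period $\kF\ell/s$, and $\|\varphi_s\|_2^2=s^2\|\psi\|^2/\nu$ and $\|\Delta_s\|_\infty\leq C_\psi s$. Set
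\begin{equation}\label{eq:Fs}
 \cF^s_{t,h}(\psi)=\frac{\Omega_{st,sh}(\Delta_s)}{N_0s^2}+\Bigl(\ln\frac1s+B\Bigr)\|\psi\|^2 .
\end{equation}

We need some notation for the Landau coefficients. For $t>0$ and $n\geq2$ let
\[
 S_n(k)=2\pi t\sum_{\omega>0}\re\av{\bigl(\omega-i(h-\theta\cdot k)\bigr)^{1-2n}},\qquad c_n=\frac{4^{1-n}}n\binom{2n-2}{n-1}\leq1 ,
\]
where from now on $\omega\in\pi t(2\Z+1)$. Call a tuple $(k_1,\dots,k_{2n})$ of frequencies of $\psi$ \emph{closed} if $k_1-k_2+\dots-k_{2n}=0$. A closed tuple determines points $p_j^\pm$ by
\[
 p_1^+=p_{n+1}^+=0,\qquad p_j^+-p_j^-=k_{2j-1},\qquad p_{j+1}^+-p_j^-=k_{2j}\qquad(1\leq j\leq n).
\]
We associate with it the random vector
\begin{equation}\label{eq:K}
 K=\sum_{j=1}^n\zeta_j^+p_j^+-\sum_{j=1}^n\zeta_j^-p_j^-,
\end{equation}
where $\zeta^+$ and $\zeta^-$ are independent and uniform on the simplex $\{\zeta_j\geq0,\ \sum_j\zeta_j=1\}$. For $n=2$, $K$ is uniform on the parallelogram with vertices $k_1,\dots,k_4$ if this is nondegenerate. It is uniform on the segment $[k_1,k_3]$ if $\{k_1,k_3\}=\{k_2,k_4\}$.

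\begin{prop}[The limit functional]\label{prop:limit}
As $s\to0$, $\cF^s_{t,h}(\psi)$ converges, locally uniformly in $(t,h)\in[0,\infty)\times\R$, to a continuous function $\cF_{t,h}(\psi)$. The limit is even in $h$, does not depend on $V$ or $\mu$, and satisfies
\begin{equation}\label{eq:Faverage}
 \cF_{t,h}(\psi)=\Ex\,\cF_{0,h+tX}(\psi).
\end{equation}
For $t>0$, the function $a\mapsto\cF_{t,h}(a\psi)$ is real analytic on $\R$. Its Taylor series at $0$ is $\sum_{n\geq1}F_na^{2n}$, where
\begin{equation}\label{eq:Fn}
 F_1=\sum_k|\psi_k|^2\chi_{t,h}(k),\qquad F_n=(-1)^nc_n\sum_{\rm closed}\psi_{k_1}\overline{\psi_{k_2}}\cdots\psi_{k_{2n-1}}\overline{\psi_{k_{2n}}}\ \Ex\,S_n(K)\quad(n\geq2).
\end{equation}
Moreover, $c_2S_2=\frac18\partial_h^2\chi_{t,h}$.
\end{prop}

The series is the formal expansion used since \cite{Gor,LO}. The representation \eqref{eq:K} comes from Feynman parameters, which were applied to the low-order coefficients in \cite{BR}.

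\begin{proof}
\emph{Roadmap.} For $t>0$ we compute the limit of each Taylor coefficient and apply Vitali's theorem. Equicontinuity then extends the convergence to $t=0$.

\emph{Step 1: the coefficients.} Fix $t>0$ and $h$. Formula \eqref{eq:fine} with $u=u_0$, $a=0$ and $q=sk/\kF$ gives
\[
 Q(\varphi_s)=N_0s^2\bigl[(\ln(1/s)+B)\|\psi\|^2-F_1+o(1)\bigr].
\]
Let $n\geq2$. In momentum space, the trace in \eqref{eq:series} is a sum over closed tuples. Each term is $s^{2n}\psi_{k_1}\overline{\psi_{k_2}}\cdots\overline{\psi_{k_{2n}}}$ times
\[
 \int D_s(p)\prod_{j=1}^nG_+(p+sp_j^+/\kF)\,G_-(p+sp_j^-/\kF)\dpp .
\]
Here $D_s(p)$ is a product of $2n$ values of $\nu^{-1/2}\widehat{V^{1/2}u_0}$, or of its conjugate, at points $p+O(s)$. Substitute $p=(\mu+s\xi)^{1/2}\theta$ and write the Matsubara frequency as $s\omega$. Then $D_s\to1$ boundedly, and
\[
 sG_\pm(p+sp_j^\pm/\kF)\longrightarrow\bigl(\pm(\xi+2\theta\cdot p_j^\pm)-h-i\omega\bigr)^{-1}.
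\]
For small $s$, the shift of $p$ changes $\xi_0/s$ by at most $C_\psi+|\xi|/2$. So the left side is bounded by $C_{\psi,t,h,n}(|\xi|+|\omega|)^{-1}$. Also $N(s\xi)\leq C(1+|\xi|)^{1/2}$. Since $n\geq2$, dominated convergence applies to the integral and to the sum over $\omega$.

Now apply Feynman's formula $\prod_jz_j^{-1}=\Ex(\sum_j\zeta_jz_j)^{-n}$, valid for $z_j$ in a common open half-plane with $0$ on its boundary, separately to the factors with sign $+$ and those with sign $-$. After a shift of $\xi$, the $\xi$-integral becomes, for $\omega>0$ and $z=\omega-i(h-\theta\cdot K)$,
\[
 (-1)^n\,\Ex\int_\R\frac{\dd\xi}{(\xi^2+z^2)^n}=(-1)^n\pi nc_n\,\Ex\,z^{1-2n}.
\]
The frequency $-\omega$ gives the complex conjugate. Hence the coefficient of $a^{2n}$ in $\cF^s_{t,h}(a\psi)$ tends to $F_n$.

\emph{Step 2: convergence for $t>0$.} By \eqref{eq:remainder} and the convergence of the quadratic term, the functions $a\mapsto\cF^s_{t,h}(a\psi)$ extend holomorphically to a fixed strip around $\R$ and are locally bounded there, uniformly in small $s$. Their Taylor coefficients converge. By Vitali's theorem, they converge in the strip to a holomorphic function with coefficients \eqref{eq:Fn}. These coefficients are even in $h$ and do not involve $V$ or $\mu$.

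\emph{Step 3: zero temperature.} By \eqref{eq:average}, $\cF^s_{t,h}=\Ex\,\cF^s_{0,h+tX}$ and $|\partial_h\cF^s_{0,h}|\leq C_\psi(1+|h|)$ for small $s$. So the family is locally equicontinuous on $[0,\infty)\times\R$. It converges on a dense subset, hence locally uniformly. Dominated convergence gives \eqref{eq:Faverage}.

For the last assertion, integrate $M_t(E,0)-M_t(E,w)$ over $E\in\R$, once using \eqref{eq:M} and once using \eqref{eq:Msum}. The result is
\[
 \Ex\ln|w+tX|-\Ex\ln|tX|=2\pi t\sum_{\omega>0}\Bigl(\frac1\omega-\re\frac1{\omega-iw}\Bigr).
\]
Differentiating twice gives $\partial_h^2\chi_{t,h}=2S_2$, and $c_2=\frac14$.
\end{proof}

\section{The nonlinear problem: trial states below the linear threshold}\label{sec:trial}

By scaling, $\min_k\chi_{0,h}(k)=\mathfrak m(0)+\ln|h|$. The next proposition says that the limit functional goes below the lower bound of its own quadratic part.

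\begin{prop}[Failure of the linear criterion]\label{prop:gain}
For $d=2$ and for $d=3$ there are $h_*>0$ and a periodic trigonometric polynomial $\psi_*$ such that
\[
 \cF_{0,h_*}(\psi_*)<\bigl(\mathfrak m(0)+\ln h_*\bigr)\|\psi_*\|^2 .
\]
\end{prop}

In both proofs we use that a real analytic function on $\R$ agrees with its Taylor series throughout the open interval of convergence.

\subsection{Two dimensions: a four-wave resonance}

\begin{proof}[Proof of Proposition~\ref{prop:gain} for $d=2$]
Let $\sigma>0$ be small, with $\sqrt\sigma$ rational. Let the frequencies of $\psi$ be the four vertices $(1\pm\sigma,\pm2\sqrt\sigma)$ of the rectangle in Figure~\ref{fig:rectangle}. Give three of them the coefficient $1$ and the fourth the coefficient $-1$. Then $\psi$ is periodic and $\|\psi\|^2=4$. Choose
\[
 h=1+\sigma/2,\qquad t=\sigma^{9/8},\qquad a=8\sigma^{5/4}.
\]
The two left vertices have modulus exactly $1+\sigma$. The other two have modulus between $1+\sigma$ and $1+3\sigma$.

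Let $I=(1,1+\sigma)$ and $Y=h+tX$. The density $\rho_t$ of $tX$ satisfies $\rho_t(y)+t|\rho_t'(y)|\leq2t^{-1}e^{-|y|/t}$. The distance from $h$ to the complement of $I$ is $\frac12\sigma^{-1/8}t$. Contributions from $Y\notin I$ will therefore be smaller than any power of $\sigma$, which we write as $O(\sigma^\infty)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.25cm,y=0.8cm]
 \fill[black!12] plot[domain=-2.6:2.6,samples=50] ({0.5-\x*\x/2},{\x}) -- cycle;
 \draw[thick] plot[domain=-2.6:2.6,samples=50] ({0.5-\x*\x/2},{\x});
 \draw[thick] (-1,-2) rectangle (1,2);
 \draw[dashed] (-1,-2)--(1,2) (-1,2)--(1,-2);
 \foreach \i in {-1,1}{\foreach \j in {-2,2}{\fill (\i,\j) circle[radius=2pt];}}
 \node[above] at (-1,2) {$+$}; \node[above] at (1,2) {$+$};
 \node[below] at (-1,-2) {$+$}; \node[below] at (1,-2) {$-$};
 \node at (-2,0) {$|k|<y$};
\end{tikzpicture}
\caption{The four wave vectors, the signs of their coefficients, and part of the disc of radius $y\in I$. The horizontal scale is $\sigma$ and the vertical scale is $\sqrt\sigma$.}\label{fig:rectangle}
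\end{figure}

\emph{Step 1: the quadratic term.} For $y\in I$ and a vertex $k$, \eqref{eq:U} gives $\chi_{0,y}(k)-\ln(y/2)=\ln(|k|/y)\leq3\sigma$. For all $y\neq0$ we have $\chi_{0,y}(k)-\ln(|y|/2)\leq C+|\ln|y||$. Since $\chi_{t,h}=\Ex\,\chi_{0,Y}$,
\begin{equation}\label{eq:2dquadratic}
 F_1-4\,\Ex\ln(|Y|/2)\leq12\sigma+O(\sigma^\infty).
\end{equation}

\emph{Step 2: the quartic term.} By Proposition~\ref{prop:limit} and \eqref{eq:U}, a closed quadruple contributes $\frac18\psi_{k_1}\psi_{k_2}\psi_{k_3}\psi_{k_4}J$ to $F_2$, where
\[
 J=\int_\R\rho_t'(h-y)P(y)\,\dd y,\qquad P(y)=\Ex\,\partial_y\chi_{0,y}(K)=\operatorname{sgn}(y)\,\Ex\frac{\1(|K|<|y|)}{\sqrt{y^2-|K|^2}} .
\]
Since $\frac12\leq|K|\leq2$, the integral of $|P|$ over any unit interval is bounded by a constant. Suppose that on $I$ the function $P$ agrees with an affine function whose coefficients are $O(\sigma^{-3/2})$. Then $J$ is the slope of that function, up to $O(\sigma^\infty)$.

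We compute $P$ on $I$ from one observation: \emph{the integral of $(y^2-|k|^2)^{-1/2}$ over any chord of the disc $|k|<y$ equals $\pi$.} For $y\in I$, all four vertices lie outside this disc. There are two kinds of closed quadruples.

If $\{k_1,k_3\}=\{k_2,k_4\}$, then $K$ is a vertex, or it is uniform on a side or on a diagonal. The vertices and the top, bottom and right sides miss the disc, so for them $P=0$ on $I$. The left side and the diagonals have their midpoints inside the disc and their endpoints outside. Each of them thus contains a full chord, and $P$ equals $\pi$ divided by its length. In every case $P$ is constant on $I$, so $J=O(\sigma^\infty)$.

Otherwise $\{k_1,k_3\}$ and $\{k_2,k_4\}$ are the two diagonals. There are eight such quadruples, and for each the product of the coefficients is $-1$. Now $K$ is uniform on the rectangle, whose area is $8\sigma^{3/2}$. A vertical slice of the rectangle contains a full chord if its abscissa is less than $y$, and misses the disc otherwise. Hence
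\[
 P(y)=\frac{\pi(y-1+\sigma)}{8\sigma^{3/2}}\qquad(y\in I).
\]
Adding the contributions, we obtain
\begin{equation}\label{eq:2dquartic}
 F_2=-\frac\pi{8\sigma^{3/2}}+O(\sigma^\infty).
\end{equation}

\emph{Step 3: all higher terms.} For every $k\in\R^2$ and $r>0$, the set of $\theta$ with $|h-\theta\cdot k|\leq r$ has measure at most $C\sqrt r$. Indeed, for $r\leq\frac12$ this set is empty unless $|k|\geq\frac12$, and then it confines $\theta\cdot k/|k|$ to an interval of length $4r$. Consequently $\av{|\omega-i(h-\theta\cdot k)|^{-2}}\leq C\omega^{-3/2}$, and
\[
 |S_n(k)|\leq Ct\sum_{\omega>0}\omega^{3/2-2n}\leq Ct^{5/2-2n},
\]
with $C$ independent of $n$ and $k$. There are at most $4^{2n}$ closed tuples, and $a/t=8\sigma^{1/8}$ is small. So $a$ lies inside the interval of convergence, and
\begin{equation}\label{eq:2dhigher}
 \sum_{n\geq3}|F_n|a^{2n}\leq Ca^6t^{-7/2}\leq Ca^2\sigma^{17/16}.
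\end{equation}

\emph{Step 4: passage to $t=0$.} Combining \eqref{eq:2dquadratic}--\eqref{eq:2dhigher} with \eqref{eq:Faverage} gives
\[
 \Ex\Bigl[\cF_{0,Y}(a\psi)-\|a\psi\|^2\ln\frac{|Y|}2\Bigr]\leq a^2\bigl(12\sigma-8\pi\sigma+C\sigma^{17/16}\bigr).
\]
Fix $\sigma$ so small that the right side is negative. The expression in square brackets is then negative for some value $y\neq0$ of $Y$. It is even in $y$, and $\mathfrak m(0)=-\ln2$. The claim follows with $h_*=|y|$ and $\psi_*=a\psi$.
\end{proof}

\begin{rem}
A nondegenerate parallelogram inscribed in a circle is a rectangle with the same center. The quadruple used above therefore cannot occur among wave vectors of equal modulus. For a centered rectangle whose diagonals meet at an angle $\phi$, with vertices just outside the unit circle, the chord argument gives $J\approx-\pi/\sin\phi$. This reproduces \cite[Eq.~(32)]{CM2}, where the coefficient is normalized as $J/4$.
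\end{rem}

\subsection{Three dimensions: two waves}

Here the choice of trial state comes from the zero-temperature Landau analysis of \cite{BR,LO}, which favors critical plane waves whose pairing rings on the Fermi sphere do not intersect. What has to be supplied is a bound on the full series that is uniform as $t\to0$.

\begin{proof}[Proof of Proposition~\ref{prop:gain} for $d=3$]
Let $h=1$ and $0<t\leq1$. Choose $0<\beta<1$ and $w>0$ with
\[
 \beta^2+w^2=r_0^2,\qquad w^2<2(r_0^2-1),\qquad\beta/w\in\mathbb Q .
\]
This is possible with $\beta$ close to $1$. Let $\psi$ have the two frequencies $(\beta,\pm w,0)$, both with coefficient $1$.

\emph{Step 1: the law of $K$.} For a closed $2n$-tuple, $p_j^+\in(0,2w\Z,0)$ and $p_j^-\in(-\beta,w+2w\Z,0)$. Hence $K=(\beta,w\Theta,0)$, where $\Theta$ is a random convex combination of even integers minus one of odd integers. Let $f\in C_c^\infty(-1,1)$. By the Hermite--Genocchi formula, $\Ex f^{(2n-2)}(\Theta)$ is a multiple of an iterated divided difference of $f(x-x')$, with even nodes in $x$ and odd nodes in $x'$. It vanishes, since $f$ is zero near every odd integer.

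It follows that on $(-1,1)$ the law of $\Theta$ has a polynomial density $\Pi$ of degree less than $2n-2$. Since $\Pi\geq0$ and $\int_{-1}^1\Pi\leq1$, an expansion in Legendre polynomials gives $|\Pi|\leq C^n$ on the complex unit disc.

\emph{Step 2: contour deformation.} Performing the angular average gives $S_n(k)=\re\Sigma_n(|k|)$, where
\[
 \Sigma_n(r)=2\pi t\sum_{\omega>0}\frac{(\omega-i-ir)^{2-2n}-(\omega-i+ir)^{2-2n}}{2ir(2n-2)} .
\]
This function is meromorphic, with poles at $r=\pm(1+i\omega)$. For $\varepsilon>0$, consider the set
\[
 \mathcal K_\varepsilon=\{r\in\mathbb C:\ \re r\geq\beta/2,\ -1\leq\im r\leq0,\ |r-1|\geq\varepsilon\}.
\]
On it, $|\omega-i\pm ir|\geq c_\varepsilon(1+\omega)$. So $|\Sigma_n|\leq C_\varepsilon^n$ on $\mathcal K_\varepsilon$, uniformly in $t$. As $t\to0$, the Riemann sum $2\pi t\sum_{\omega>0}$ converges to $\int_0^\infty\dd\omega$, which gives
\begin{equation}\label{eq:Sigma2}
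 \Sigma_2(r)\longrightarrow\frac1{2(r^2-1)}\qquad(r\in\mathcal K_\varepsilon).
\end{equation}

We have $|K|=r(\Theta)$ with $r(z)=(\beta^2+w^2z^2)^{1/2}$. On the real line, $r(z)=1$ only at $z=\pm z_0$, where $z_0=(1-\beta^2)^{1/2}/w\in(0,1)$. In the integral of $\Sigma_n(r(z))$ against the law of $\Theta$, the part over $(-1,1)$ has the entire density $\Pi$. We may therefore deform the path along small fixed semicircles below $z_0$ and above $-z_0$. No pole is crossed, because $\re r>0$ and $\im r\leq0$ in these half-discs.

On the new path, and for real $|z|\geq1$, the value $r(z)$ lies in a fixed set $\mathcal K_\varepsilon$. Therefore $|\Ex\,S_n(K)|\leq C^n$ and $|F_n|\leq C^n$, uniformly in $t$. It follows that, for small $a$,
\begin{equation}\label{eq:3dexpansion}
 \cF_{t,1}(a\psi)=F_1a^2+F_2a^4+O(a^6)\qquad\text{uniformly in }0<t\leq1 .
\end{equation}

\emph{Step 3: the sign.} As $t\to0$, $F_1\to2\mathfrak m(0)$, because both frequencies have modulus $r_0$. There are six closed quadruples. For two of them $|K|=r_0$, and for the other four $\Theta$ is uniform on $[-1,1]$. By \eqref{eq:Sigma2},
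\[
 \lim_{t\to0}4F_2=\frac1{r_0^2-1}+\mathrm{p.v.}\!\int_{-1}^1\frac{\dd z}{w^2(z^2-z_0^2)}
 =\frac1{r_0^2-1}-\frac{2\operatorname{artanh}z_0}{w^2z_0}\leq\frac1{r_0^2-1}-\frac2{w^2}<0 .
\]
Letting $t\to0$ in \eqref{eq:3dexpansion} proves the claim with $h_*=1$ and $\psi_*=a\psi$, for small $a>0$.
\end{proof}

\subsection{Proof of the main theorems}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi_*$ and $h_*$ be as in Proposition~\ref{prop:gain}, and let $\ell$ be a period of $\psi_*$. By continuity of $\cF$ and $\mathfrak m$, there are $\eta>0$ and $\tau\in(0,1]$ such that
\begin{equation}\label{eq:margin}
 \cF_{th,h}(\psi_*)\leq\bigl(\mathfrak m(t)+\ln h-2\eta\bigr)\|\psi_*\|^2\qquad\text{for }0\leq t\leq\tau,\quad h_*\leq h\leq(1+\tau)h_* .
\end{equation}
Put $\ell_0=\ell h_*(1+1/\tau)$. These constants depend only on $d$.

Given $\delta$, $T=t\delta$ and $L$ as in the theorem, set
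\[
 j=\Bigl\lfloor\frac{\delta L}{\kF\ell h_*}\Bigr\rfloor\geq\frac1\tau,\qquad s=\frac{j\kF\ell}L,\qquad h=\frac\delta s .
\]
Then $h_*\leq h\leq(1+\tau)h_*$, and the kernel $\varphi_s$ built from $\psi_*$ in \eqref{eq:trial} is $L$-periodic. By \eqref{eq:Fs}, Proposition~\ref{prop:limit} and \eqref{eq:margin},
\[
 -\frac{\Omega_{T,\delta}(\Delta_s)}{\|\varphi_s\|_2^2}=A\Bigl(\ln\frac1s+B-\frac{\cF^s_{th,h}(\psi_*)}{\|\psi_*\|^2}\Bigr)\geq A\Bigl(\ln\frac1\delta+B-\mathfrak m(t)+2\eta\Bigr)+o(1)
\]
as $\delta\to0$, uniformly in $t$ and $L$. By Proposition~\ref{prop:thresholds}, the right side is at least $\lff^{-1}+A\eta$ once $\delta<\delta_0$, for a suitable $\delta_0\leq1$. We also take $\delta_0$ so small that the error terms in that proposition are bounded for $\delta<\delta_0$. Now \eqref{eq:dual} gives
\[
 e_L(\lambda)\leq\cR_\lambda(\varphi_s)\leq\bigl(\lambda^{-1}-\lff^{-1}-A\eta\bigr)\|\varphi_s\|_2^2 .
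\]
Since $\|\varphi_s\|_2^2\geq c\delta^2$, both bounds in \eqref{eq:window} follow. The remaining statements follow from \eqref{eq:sup} and Proposition~\ref{prop:abstract}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
By the linear criterion for the balanced model \cite{HHSS,HLR}, $T_c$ is determined by $\lambda^{-1}=\sup_ub(u,0,0)$ at $\delta=0$, and $T_c\to0$ as $\lambda\to0$. Apply \eqref{eq:fine} with $s=T_c$ and $(t,h)=(1,0)$, and maximize over $u$ as in the proof of Proposition~\ref{prop:thresholds}. Since $\Ex\ln|X|=\ln(\pi/2)-\gamma$, this gives
\[
 \lambda^{-1}=A\bigl(\ln(2/\Delta_0)+B\bigr)+o(1).
\]
Compare this with Proposition~\ref{prop:thresholds}. For $\delta\in[T,\delta_0)$, we have $\lambda<\lfo$ if $\delta/\Delta_0$ exceeds a large constant, and $\lambda>\llin$ if $\delta/\Delta_0$ is below a small one. In the intermediate range $T/\delta\to0$, so $\mathfrak m(T/\delta)\to-\ln(2\kappa_d)$. There, \eqref{eq:thresholds}, \eqref{eq:window} and \eqref{eq:upper} give
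\[
 \frac{\llin^{-1}-\lambda^{-1}}A=\ln\frac{\kappa_d\Delta_0}\delta+o(1),\qquad
 \eta+o(1)\leq\frac{\lfo^{-1}-\lambda^{-1}}A-\ln\frac{\kappa_d\Delta_0}\delta\leq1+o(1).
\]
The assertions on $\delta_{\rm lin}$ and $\delta_c$ follow.
\end{proof}

\end{document}
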